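\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{{\rm Ricci}}
\newcommand{\bRic}{{\bf Ricci}}
\newcommand{\bRicn}{{\bf Ricci}_N}
\newcommand{\bG}{{\bf \Gamma}_2}
\newcommand{\bD}{{\bf \Delta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\He}{{\mathrm H}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rcdkn}{{\rm RCD}^*(K,N)}
\newcommand{\TF}{{\rm TestF}(M)}
\newcommand{\TV}{{\rm TestV}(M)}
\newcommand{\HH}{H^{1,2}_H(TM)}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Id}{{\rm Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{{\bf A short proof of the $N$-Ricci bound on $\rcdkn$ spaces}}
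\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han's characterization of $\rcdkn$ spaces by a lower bound on the $N$-Ricci tensor. The polynomial computations of the known proof are replaced by the Leibniz rule, applied to the different ways of writing one vector field.
\end{abstract}

\textbf{Keywords}: Ricci tensor, Bochner inequality, self-improvement, curvature-dimension condition, metric measure space.

\tableofcontents

\section{Introduction}

On an $n$-dimensional Riemannian manifold with reference measure $e^{-V}{\rm vol}$, the weighted Laplacian and the Bochner formula read
\[
\Delta f=\tr\He_f+b(\nabla f),\qquad \Gamma_2(f)=\Ric(\nabla f,\nabla f)+|\He_f|^2 .
\]
Here $\He_f$ is the Hessian, $b=-{\rm d}V$, and $\Ric$ includes the term $\He_V$. The curvature-dimension condition of Bakry and \'Emery \cite{BE} is the inequality
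\begin{equation}\label{be}
\Gamma_2(f)\geq K|\nabla f|^2+\frac1N(\Delta f)^2 .
\end{equation}
At a given point we can choose $f$ with any gradient $X$ and with Hessian $t\,\Id$. Then \eqref{be} becomes
\begin{equation}\label{model}
\Ric(X,X)+nt^2\geq K|X|^2+\frac1N\big(nt+b(X)\big)^2,\qquad t\in\R .
\end{equation}
Varying $t$ shows that $n\leq N$, that $b=0$ if $n=N$, and that the $N$-Ricci tensor $\Ric-b\otimes b/(N-n)$ is at least $K$.

For an abstract diffusion operator, the Hessian is adjusted by adding to $f$ a quadratic polynomial in other functions. This is the self-improvement method of Bakry \cite{B}, from which Sturm \cite{St} derived the bound on the $N$-Ricci tensor. Savar\'e \cite{Sa} brought the method to the ${\rm RCD}$ spaces of \cite{AGS-M,G-O}, and Gigli \cite{G-N} constructed on them a Hessian and a measure-valued Ricci tensor. These last two works concern $N=\infty$.

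The case $N<\infty$ is a theorem of Han \cite{H}. His proof applies the multivariate chain rule for $\Gamma_2$ to two polynomials of test functions, and each time replaces the coefficients by functions through an approximation of measures. The first polynomial bounds the dimension and treats the set where it equals $N$. The second, after an optimization over a scalar and a matrix, gives the Ricci bound for gradients. Two further arguments carry these results from gradients to vector fields. The later versions known to us, for Dirichlet forms \cite{HS} and for tamed spaces \cite{Br}, follow \cite{H}.

Here we reach \eqref{model} directly, for vector fields. Since Gigli's Ricci curvature is a tensor, \eqref{be} gives one inequality for each way of writing $X=\sum_i g_i\nabla f_i$, with $\sum_i g_i\He_{f_i}$ in the role of the Hessian. Adding a multiple of
\begin{equation}\label{zero}
\nabla(fh)-f\nabla h-h\nabla f=0
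\end{equation}
to the representation changes this Hessian but not $X$, so there is nothing to compute or to approximate in the curvature term. No expansion of $\Gamma_2$ and no matrix optimization remain, and the three conclusions all come from Lemma \ref{key}. The relation \eqref{zero} corresponds to the pointwise perturbation by $fh-f(x)h-h(x)f$ in Bakry's method, and the choice of $t\,\Id$ is also known; both can be found in \cite{St}. The simplification comes from using tensoriality at the start of the proof, whereas \cite{H} uses it at the end.

Han's result is Theorem \ref{main} below. The proof quotes the description of $\rcdkn$ spaces by \eqref{be} and Gigli's dimension-free calculus, which is needed to state the theorem. Both are also used in \cite{H}. We use no result of \cite{H} or \cite{St}, and no structure theory of finite-dimensional spaces.

\section{Preliminaries}

Throughout, $M$ is an ${\rm RCD}(K',\infty)$ space for some $K'\in\R$, with a reference measure $\mm$ of full support. Every $\rcdkn$ space is of this kind, with $K'=K$. Relations between functions or tensors hold $\mm$-a.e.

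We work with the tangent module $L^2(TM)$ of \cite{G-N} and identify it with its dual. For $2$-tensors, $\la\cdot,\cdot\ra$ and $|\cdot|$ are the pointwise Hilbert-Schmidt product and norm. We put $v\odot w:=\frac12(v\otimes w+w\otimes v)$, so that $|v\odot w|\leq|v||w|$. The test functions and test vector fields are
\begin{align*}
\TF&:=\big\{f\in{\rm D}(\Delta)\cap L^\infty:\ |\nabla f|\in L^\infty,\ \Delta f\in W^{1,2}(M)\big\},\\
\TV&:=\Big\{\sum_{i=1}^k g_i\nabla f_i:\ k\in\mathbb N,\ f_i,g_i\in\TF\Big\}.
\end{align*}
Test functions are identified with their Lipschitz representatives.

The following rules come from \cite{Sa} and \cite[Sections 3.1--3.4]{G-N}. The space $\TF$ is an algebra, and $\TV$ is dense in $L^2(TM)$. A test function $f$ has a symmetric Hessian $\He_f$ with $|\He_f|\in L^2$. For $f,g,h\in\TF$,
\begin{align}
\He_{fh}&=f\He_h+h\He_f+2\nabla f\odot\nabla h,&
\Delta(fh)&=f\Delta h+h\Delta f+2\la\nabla f,\nabla h\ra,\label{leib1}\\
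\nabla(g\nabla f)&=\nabla g\otimes\nabla f+g\He_f,&
\dv(g\nabla f)&=\la\nabla g,\nabla f\ra+g\Delta f.\label{leib2}
\end{align}
Moreover, with $\bD$ the measure-valued Laplacian,
\[
\bG(f):=\tfrac12\bD|\nabla f|^2-\la\nabla f,\nabla\Delta f\ra\,\mm
\]
is a finite signed measure.

\begin{proposition}[Bakry-\'Emery condition, \cite{AGS-B,EKS,AMS,Sa}]\label{prop-be}
Let $K\in\R$ and $N\in[1,\infty]$. The space $M$ is $\rcdkn$ exactly when every $f\in\TF$ satisfies
\[
\bG(f)\geq\Big(K|\nabla f|^2+\frac1N(\Delta f)^2\Big)\mm .
\]
\end{proposition}

Let $\HH$ be the closure of $\TV$ in the Hodge norm, whose square is $\int|X|^2+|{\rm d}X|^2+(\dv X)^2\,{\rm d}\mm$. With $\Delta_{\rm H}$ the Hodge Laplacian, the Ricci curvature of two test vector fields is the measure
\begin{equation}\label{defric}
\bRic(X,Y):=\tfrac12\bD\la X,Y\ra+\Big(\tfrac12\la X,\Delta_{\rm H}Y\ra+\tfrac12\la Y,\Delta_{\rm H}X\ra-\la\nabla X,\nabla Y\ra\Big)\mm .
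\end{equation}

\begin{proposition}[Section 3.6 of \cite{G-N}]\label{prop-ric}
The maps $X\mapsto\nabla X$ and $X\mapsto\dv X$ are continuous from $\HH$ to $L^2$. The map $\bRic$ extends to a symmetric bilinear map on $\HH$, continuous for the total variation norm. For $X,Y\in\HH$ and $f,g\in\TF$:
\begin{itemize}
\item[(a)] $\nabla f\in\HH$ and $\bG(f)=\bRic(\nabla f,\nabla f)+|\He_f|^2\,\mm$;
\item[(b)] $gX\in\HH$ and $\bRic(gX,Y)=g\,\bRic(X,Y)$;
\item[(c)] $\bRic(X,X)\geq K'|X|^2\,\mm$.
\end{itemize}
\end{proposition}

We write $\Ric(X,Y)\in L^1$ for the density of the absolutely continuous part of $\bRic(X,Y)$. Item (c) will serve only for the singular part and for $N=\infty$. Item (b) is needed only for test vector fields and gradients of test functions, where it is a consequence of the product rules
\begin{align*}
\bD\la gX,Y\ra&=g\,\bD\la X,Y\ra+\big(\la X,Y\ra\Delta g+2\la\nabla_{\nabla g}X,Y\ra+2\la X,\nabla_{\nabla g}Y\ra\big)\mm,\\
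\Delta_{\rm H}(gX)&=g\,\Delta_{\rm H}X-(\Delta g)X-2\nabla_{\nabla g}X,\\
\la\nabla(gX),\nabla Y\ra&=g\la\nabla X,\nabla Y\ra+\la X,\nabla_{\nabla g}Y\ra .
\end{align*}
Indeed, the derivatives of $g$ cancel in \eqref{defric}.

Finally we recall what dimension and trace mean in a separable Hilbert module such as $L^2(TM)$.

\begin{proposition}[Theorem 1.4.11 of \cite{G-N}]\label{prop-frame}
There is a Borel partition $\{E_k\}_{k\in\{0,1,\dots,\infty\}}$ of $M$, unique up to null sets, with the following property. Over any Borel set $E\subset E_k$ of finite positive measure, $L^2(TM)$ is generated by $k$ fields $e_j\in L^2(TM)$ that vanish outside $E$ and satisfy $\la e_i,e_j\ra=\delta_{ij}$ on $E$.
\end{proposition}

We call $(e_j)$ a frame on $E$. The local dimension is the function $n=\dim_{\rm loc}$ equal to $k$ on $E_k$, and $\dim_{\rm max}M$ is its essential supremum. Where $n<\infty$ we set $\Id:=\sum_je_j\otimes e_j$ and $\tr T:=\la T,\Id\ra$. These do not depend on the frame, and
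\[
|\Id|^2=n,\qquad \tr(v\otimes w)=\la v,w\ra,\qquad |\tr T|\leq\sqrt n\,|T| .
\]
When $\dim_{\rm max}M<\infty$, it follows that
\[
b(X):=\dv X-\tr\nabla X
\]
defines a continuous linear map from $\HH$ to $L^2$.

\section{Improved Bochner inequality}

In this section $M$ is an $\rcdkn$ space with $N<\infty$. We first show that the Hessian in the Bochner inequality can be shifted freely, provided the Laplacian is shifted by the corresponding trace.

\begin{lemma}\label{key}
Let $X=\sum_{i=1}^kg_i\nabla f_i$ with $f_i,g_i\in\TF$, and put
\[
S:=\sum_ig_i\He_{f_i},\qquad L:=\sum_ig_i\Delta f_i .
\]
Then, for any finitely many $v_j,w_j\in L^2(TM)$,
\begin{equation}\label{shift}
\Ric(X,X)+\Big|S+\sum_jv_j\odot w_j\Big|^2\geq K|X|^2+\frac1N\Big(L+\sum_j\la v_j,w_j\ra\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\Q^k$, apply Proposition \ref{prop-be} to $\sum_ic_if_i$ and take absolutely continuous parts. By Proposition \ref{prop-ric}(a),
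\[
\sum_{i,l}c_ic_l\,\Ric(\nabla f_i,\nabla f_l)+\Big|\sum_ic_i\He_{f_i}\Big|^2\geq K\Big|\sum_ic_i\nabla f_i\Big|^2+\frac1N\Big(\sum_ic_i\Delta f_i\Big)^2 .
\]
Both sides are quadratic forms in $c$ with measurable coefficients. At every $x$ outside one null set the inequality holds for all $c\in\Q^k$, hence for all $c\in\R^k$. Choosing $c_i=g_i(x)$ and using Proposition \ref{prop-ric}(b), we get
\begin{equation}\label{noshift}
\Ric(X,X)+|S|^2\geq K|X|^2+\frac1NL^2 .
\end{equation}

This holds for every representation of $X$. Given $a,f,h\in\TF$, append to the representation the three terms
\[
\frac a2\,\nabla(fh)-\frac{af}2\,\nabla h-\frac{ah}2\,\nabla f .
\]
Their sum is zero, so $X$ is unchanged. By \eqref{leib1}, they add $a\,\nabla f\odot\nabla h$ to $S$ and $a\la\nabla f,\nabla h\ra$ to $L$. If $v=\sum_p\alpha_p\nabla u_p$ and $w=\sum_q\beta_q\nabla h_q$ are test vector fields, doing this for all the triples $(\alpha_p\beta_q,u_p,h_q)$ adds $v\odot w$ to $S$ and $\la v,w\ra$ to $L$. Thus, for $v_j,w_j\in\TV$, the inequality \eqref{shift} is \eqref{noshift} for a longer representation of $X$.

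General $v_j,w_j$ are limits of test vector fields in $L^2(TM)$. Along a subsequence the pointwise norms of the differences tend to zero $\mm$-a.e. As $X$, $S$ and $L$ stay fixed, both sides of \eqref{shift} converge $\mm$-a.e.
\end{proof}

We now use the lemma to replace $S$ by $t\,\Id$.

\begin{theorem}\label{th-quad}
We have $\dim_{\rm max}M\leq N$. Moreover, for every $X\in\HH$ and $t\in\R$,
\begin{equation}\label{quad}
\Ric(X,X)\geq K|X|^2+2t\,b(X)-(N-n)t^2 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $e_1,\dots,e_k$ are orthonormal on a set of positive measure. On that set, Lemma \ref{key} with $g_i=0$ and $v_j=w_j=e_j$ reads $k\geq k^2/N$. So $k\leq N$, and $\dim_{\rm max}M\leq N$ by Proposition \ref{prop-frame}.

Let $X,S,L$ be as in the lemma. By \eqref{leib2}, $L-\tr S=b(X)$. Take a frame $(e_j)$ on a set $E$, and choose
\[
v_j:=e_j,\qquad w_j:=te_j-\sum_l\la S,e_j\otimes e_l\ra\,e_l\ \in L^2(TM).
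\]
Since $S$ is symmetric, on $E$ we have $\sum_jv_j\odot w_j=t\,\Id-S$ and $\sum_j\la v_j,w_j\ra=nt-\tr S$. Hence \eqref{shift} and the inequality $y^2/N\geq2ty-Nt^2$ give
\[
\Ric(X,X)+nt^2-K|X|^2\geq\frac1N\big(nt+b(X)\big)^2\geq2t\big(nt+b(X)\big)-Nt^2
\]
on $E$. Countably many such sets cover $\mm$-almost all of $M$, so \eqref{quad} holds for $X\in\TV$.

The maps $X\mapsto\Ric(X,X)-K|X|^2\in L^1$ and $X\mapsto b(X)\in L^2$ are continuous on $\HH$. By density, \eqref{quad} holds on all of $\HH$.
\end{proof}

\section{$N$-Ricci tensor}

For $X,Y\in\HH$ put $\bG(X,Y):=\bRic(X,Y)+\la\nabla X,\nabla Y\ra\,\mm$. By Proposition \ref{prop-ric}(a), $\bG(\nabla f,\nabla f)=\bG(f)$ for $f\in\TF$.

\begin{definition}[$N$-Ricci tensor, \cite{H}]
Suppose that $\dim_{\rm max}M\leq N$. For $X,Y\in\HH$ set
\[
\bRicn(X,Y):=\bRic(X,Y)-R_N(X,Y)\,\mm,
\]
where $R_\infty:=0$ and, for $N<\infty$,
\[
R_N(X,Y):=\begin{cases}\dfrac{b(X)\,b(Y)}{N-n}&\text{on }\{n<N\},\\[2mm]0&\text{on }\{n=N\}.\end{cases}
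\]
\end{definition}

\begin{theorem}[Han, \cite{H}]\label{main}
Let $M$ be an ${\rm RCD}(K',\infty)$ space, $K\in\R$ and $N\in[1,\infty]$. Then $M$ is $\rcdkn$ if and only if the following hold, the first two being void when $N=\infty$:
\begin{itemize}
\item[(1)] $\dim_{\rm max}M\leq N$;
\item[(2)] $\tr\nabla X=\dv X$ on $\{\dim_{\rm loc}=N\}$, for every $X\in\HH$;
\item[(3)] $\bRicn(X,X)\geq K|X|^2\,\mm$ for every $X\in\HH$.
\end{itemize}
In that case every $X\in\HH$ also satisfies
\begin{equation}\label{bochner}
\bG(X,X)\geq\frac{(\dv X)^2}N\,\mm+\bRicn(X,X).
\end{equation}
\end{theorem}

\begin{proof}
Let $M$ be $\rcdkn$. For $N=\infty$, (3) is Proposition \ref{prop-ric}(c) with $K'=K$. For $N<\infty$, Theorem \ref{th-quad} gives (1). Fix $X\in\HH$. At almost every point, \eqref{quad} holds for all rational $t$, hence for all real $t$. Where $n=N$, this forces $b(X)=0$, which is (2). Where $n<N$, we take $t=b(X)/(N-n)$. In both cases
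\[
\Ric(X,X)\geq K|X|^2+R_N(X,X).
\]
The singular part of $\bRic(X,X)$ is nonnegative by Proposition \ref{prop-ric}(c), so (3) follows.

Next, (1) and (2) imply \eqref{bochner}. By the definitions, \eqref{bochner} says that
\[
|\nabla X|^2+R_N(X,X)\geq\frac{(\dv X)^2}N .
\]
This is trivial for $N=\infty$. For $N<\infty$, (1) and (2) give $b(X)^2=(N-n)R_N(X,X)$, and by the Cauchy-Schwarz inequality
\begin{align*}
|\dv X|=|\tr\nabla X+b(X)|&\leq\sqrt n\,|\nabla X|+\sqrt{N-n}\,\sqrt{R_N(X,X)}\\
&\leq\sqrt N\,\big(|\nabla X|^2+R_N(X,X)\big)^{1/2}.
\end{align*}

Finally, assume (1)--(3). For $f\in\TF$, \eqref{bochner} and (3) with $X=\nabla f$ give $\bG(f)\geq\big(K|\nabla f|^2+\frac1N(\Delta f)^2\big)\mm$. By Proposition \ref{prop-be}, $M$ is $\rcdkn$.
\end{proof}

The improved Bochner inequality for functions, an intermediate step in \cite{H}, is the case $X=\nabla f$ of (3). On an $\rcdkn$ space with $N<\infty$ it reads
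\[
\bG(f)\geq\Big(K|\nabla f|^2+|\He_f|^2+\frac{(\Delta f-\tr\He_f)^2}{N-n}\Big)\mm,\qquad f\in\TF,
\]
with the last term equal to $0$ on $\{n=N\}$.

\end{document}
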